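\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\MinA}{\operatorname{MinA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Div}{\operatorname{div}}
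\newcommand{\mass}{\mathbf{M}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\VFto}{\stackrel{\mathcal{VF}}{\longrightarrow}}

\begin{document}

\title[Stability of the Systolic Rigidity of $\RP^3$]{Intrinsic Flat Stability of Three-Manifolds where Scalar Curvature is Bounded Below and the Systole is Almost Maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a sequence of closed, oriented three-manifolds whose fundamental groups are not free, with scalar curvature at least $6-1/j$ and systole tending to $\pi$, we prove intrinsic flat convergence to the round $\RP^3$ provided the volumes are bounded above and the areas of closed minimal surfaces are bounded below. Without these two bounds we prove measured Gromov-Hausdorff and volume preserving intrinsic flat convergence after removing regions whose boundary areas tend to zero, with distances still measured in the whole manifold. This establishes the stability of the sharp systolic inequality of Bray, Brendle, Eichmair, and Neves. No symmetry, diameter bound, Ricci curvature bound, or comparison map is assumed.
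\end{abstract}

\maketitle

\section{Introduction}

We show that a scalar curvature lower bound and an almost maximal systole force a three-manifold to be close to the round projective space. Here the systole, $\sys(M)$, is the length of a shortest noncontractible loop. Bray, Brendle, Eichmair, and Neves \cite{BBEN} proved that if a closed three-manifold with scalar curvature $R\ge 6$ contains an embedded projective plane, then it contains one of area at most $2\pi$ and
\begin{equation}\label{eq-BBEN}
\sys(M)\le \pi .
\end{equation}
Each of the two bounds is attained only by $\RP^3$ with its metric of sectional curvature $1$. Chow and Wan \cite{CW} recently extended \eqref{eq-BBEN} to the other nontrivial spherical space forms. Our aim is to prove that the equality case of \eqref{eq-BBEN} is stable. We write $\MinA(M)$ for the infimum of the areas of closed embedded minimal surfaces in $M$, and we count the trivial group as free.

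\begin{thm}\label{thm-MinA}
Let $M_j$ be closed, connected, oriented Riemannian three-manifolds whose fundamental groups are not free. Assume the scalar curvature bound
\begin{equation}\label{hyp-scal}
R_{M_j}\ge 6-\tfrac1j
\end{equation}
and the systole bound
\begin{equation}\label{hyp-sys}
\liminf_{j\to\infty}\ \sys(M_j)\ge \pi .
\end{equation}
If in addition
\begin{equation}\label{hyp-MinA}
\vol(M_j)\le V \qquad\text{and}\qquad \MinA(M_j)\ge A>0,
\end{equation}
then $M_j$ converges to the round projective space in the intrinsic flat sense:
\begin{equation}
M_j\Fto \RP^3 .
\end{equation}
\end{thm}

Some assumption like \eqref{hyp-MinA} is needed, since a large bubble can be attached to $\RP^3$ along a thin tunnel. If we allow ourselves to cut along surfaces of small area, then \eqref{hyp-MinA} can be dropped and the convergence improves.

\begin{thm}\label{thm-domains}
Let $M_j$ be closed, connected, oriented Riemannian three-manifolds whose fundamental groups are not free and which satisfy \eqref{hyp-scal} and \eqref{hyp-sys}. Then there are compact smooth domains $\Omega_j\subset M_j$ with
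\begin{equation}
\area(\partial\Omega_j)\to 0
\end{equation}
such that $\Omega_j$, with the restriction of the distance function of $M_j$, converges to $\RP^3$ in the measured Gromov-Hausdorff sense and in the volume preserving intrinsic flat sense:
\begin{equation}
\Omega_j\VFto \RP^3 .
\end{equation}
\end{thm}

The problem of proving intrinsic flat stability for the rigidity theorem of \cite{BBEN} was posed by Sormani \cite[Conjecture 7.8]{So}. Her formulation is modeled on the area bound. We solve the problem for the systole bound, and we make no claim about sequences for which only the area is almost maximal. The distinction matters because of shortcuts. The drawstrings of Kazaras and Xu \cite{KX} shrink a closed curve to almost zero length inside an arbitrarily thin tube, with an arbitrarily small loss of scalar curvature. Theorem \ref{thm-domains} says that under \eqref{hyp-sys} there are no such shortcuts, not even through the region that was removed.

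Several related stability theorems are known. Dong and Song \cite{DS} prove stability of the positive mass theorem after removing a region of small boundary area, with distances measured inside the remaining domain. Kazaras, Song, and Xu \cite{KSX} use Ricci flow to prove stability of hyperbolic volume comparison away from a set of small volume. Bamler and Maximo \cite{BM} show that a three-sphere of positive sectional curvature whose Ricci flow lives almost as long as its scalar curvature permits is almost round. For Llarull's theorem, Allen, Bryden, and Kazaras \cite{ABK} and Hirsch and Zhang \cite{HZ} obtain intrinsic flat convergence under a Cheeger or Poincar\'e hypothesis. In that setting a lower bound on distances is among the assumptions, so the convergence theorem of Allen, Perales, and Sormani \cite{APS} is available. For the Bray-Brendle-Neves splitting theorem, a companion of \cite{BBEN}, Ruviaro \cite{Ru} proves stability under rotational symmetry or nonnegative Ricci curvature. We know of no earlier stability theorem for \eqref{eq-BBEN}.

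Our proof has three ingredients. The first is to show that the Ricci flow of $M_j$ has an almost round component at a time $t_j\to 0$. The sharp decay rate of the systole under Ricci flow, from \cite{CW}, keeps the flow alive almost until the time $1/4$. The difficulty is that the flows have no uniform noncollapsing constant. We find a noncollapsed point just before the time $1/4$ using Guth's width inequality \cite{Gu}, show that its component is almost round, and follow this component backward.

The second ingredient carries this information back to time zero, across singularities over which we have no uniform control. Heat kernels based in the round component concentrate near points of $M_j$. This defines a map $\RP^3\to M_j$ which almost does not increase distances. The systole bound then supplies the opposite inequality, because every point of $\Sp^3$ lies on a minimizing geodesic between any two antipodal points. The conjugate heat equation turns the round component into a function on $M_j$ which is close to a characteristic function and has small gradient. It provides $\Omega_j$ and controls its volume, its boundary, and its current.

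The third ingredient, needed only for Theorem \ref{thm-MinA}, is that under \eqref{hyp-MinA} one side of any surface of small area has small flat norm.

Section \ref{background} collects the results that we quote, and Section \ref{examples} gives examples which explain the hypotheses. Section \ref{flow} finds the round component and Section \ref{heat} proves the heat flow estimates. Theorems \ref{thm-MinA} and \ref{thm-domains} are proved in Section \ref{proofs}. Section \ref{applications} deduces volume preserving convergence under a Cheeger or a sharp volume bound, and a topological gap theorem for the systole.

\section{Background}\label{background}

\subsection{Notation}

The space $\RP^3$ always carries the metric $g_0$ of sectional curvature $1$, with distance $d_0$ and volume $\pi^2$. The distance of $M_j$ is $d_j$. Integrals are taken with respect to Riemannian volume, and double integrals over a spacetime with respect to $\dvol\,dt$. Along a Ricci flow we write
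\begin{equation}
\Box=\partial_t-\Delta, \qquad \tau=\tfrac14-t .
\end{equation}

We call a closed, connected, oriented three-manifold \emph{essential} if its fundamental group is not free. Such a manifold has a prime summand which is aspherical or has finite nontrivial fundamental group. Its integral fundamental class is therefore nonzero in the homology of its fundamental group, so it is essential in the sense of Gromov \cite{Gr}.

Multiplying the metric of $M_j$ by $1-\frac1{6j}$ does not affect our conclusions. From Section \ref{flow} on we therefore assume that $R_{M_j}\ge 6$.

\subsection{Review of Intrinsic Flat Convergence}

We use the integral currents of Ambrosio and Kirchheim \cite{AK}. A set $E$ of finite perimeter in a closed oriented Riemannian three-manifold defines the current
\begin{equation}
\cur{E}(f_0,f_1,f_2,f_3)=\int_E f_0\,df_1\wedge df_2\wedge df_3 ,
\end{equation}
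with masses $\mass(\cur E)=\vol(E)$ and $\mass(\partial\cur E)=\Per(E)$. A current is continuous under uniform convergence of the $f_i$ with bounded Lipschitz constants. The flat norm of an integral current $T$ is
\begin{equation}
\mathcal F(T)=\inf\{\mass(U)+\mass(U') : T=U+\partial U'\},
\end{equation}
where $U$ and $U'$ are integral. The intrinsic flat distance of Sormani and Wenger \cite{SW} between two spaces is the infimum of the flat norm of the difference of their currents, over all distance preserving embeddings into a common complete metric space. Convergence is volume preserving if the masses converge too. We will embed into $\ell^\infty$, where the following holds.

\begin{thm}[\cite{AK,W05,W07}]\label{thm-currents}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] Every integral $k$-cycle $T$ in $\ell^\infty$ bounds an integral current of mass at most $C_k\mass(T)^{(k+1)/k}$.
\item[(b)] If integral $k$-currents $T_j$ in $\ell^\infty$ converge weakly to an integral current $T$ and $\mass(T_j)+\mass(\partial T_j)$ is bounded, then $\mathcal F(T_j-T)\to0$.
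\end{enumerate}
\end{thm}

\subsection{Review of Urysohn Width}

The width $\UW_k(Y)$ is the infimum of the numbers $D$ for which $Y$ has a continuous map to a $k$-dimensional complex with fibers of diameter at most $D$.

\begin{thm}\label{thm-width}
There are universal constants $c_0,C_0>0$ such that the following hold for Riemannian three-manifolds $Y$.
\begin{enumerate}
\item[(a)] If $Y$ is essential, then $\sys(Y)\le 3\UW_2(Y)$.
\item[(b)] If $Y$ is closed and every ball of radius $r$ has volume at most $c_0r^3$, then $\UW_2(Y)\le r$.
\item[(c)] If $Y$ is closed and $R\ge\kappa>0$, then $\UW_1(Y)\le C_0/\sqrt\kappa$.
\item[(d)] If $Y$ is complete and simply connected and $R\ge\kappa>0$, then every connected distance sphere has diameter at most $C_0/\sqrt\kappa$.
\end{enumerate}
\end{thm}

Part (a) is due to Gromov \cite[1.2.B and Appendix 1]{Gr} and part (b) to Guth \cite{Gu}. Parts (c) and (d) go back to Gromov and Lawson \cite[Theorem 10.7 and the proof of Corollary 10.11]{GL}. For (c) with arbitrary topology see Liokumovich and Maximo \cite{LM}.

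\subsection{Review of Ricci Flow with Surgery}\label{ssec-surgery}

We use Perelman's flow with surgery \cite{P2} in the version of Kleiner and Lott \cite{KL08}, which discards only regions of high curvature. To start it from a closed oriented $M$, we multiply the metric by a constant $\lambda$ large enough to make it normalized, run the flow, and scale back.

At a surgery time $t_*$, the closed manifold $Y^-$ which carries the flow just before $t_*$ is replaced by a closed manifold $Y^+$. The latter is obtained from a compact domain $X\subset Y^-$, with its limit metric, by attaching balls called caps to the boundary spheres. The slice at time $t_*$ is $Y^+$. On each of its components the minimum of $R$ is attained in $X$. We call the flow \emph{$\delta$-fine} if at each surgery time
\begin{itemize}
\item the boundary spheres of $X$ are the central spheres of disjoint $\delta$-necks of radius at most $\delta$, on which the metrics converge smoothly as $t\uparrow t_*$;
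\item $R\ge1/\delta$ on $Y^-\setminus X$ for all $t<t_*$ close to $t_*$.
\end{itemize}
For any $\delta>0$ this holds once Perelman's surgery parameter is small enough.

The inequality $\Box R=2|\Ric|^2\ge\frac23R^2$ shows that if $R\ge6$ initially, then
\begin{equation}\label{eq-Rmin}
R\ge \frac{3}{2\tau},
\end{equation}
and the flow is empty from the time $1/4$ on. Moreover,
\begin{equation}\label{eq-strong}
\Box\Big(R-\frac3{2\tau}\Big)=2\Big|\Ric-\frac R3g\Big|^2+\frac23\Big(R^2-\frac{9}{4\tau^2}\Big).
\end{equation}
By the strong maximum principle, a connected smooth flow which satisfies \eqref{eq-Rmin}, with equality at one point of its final slice, has constant sectional curvature $1/(4\tau)$.

For a point $p$ of a time slice, let $\rho(p)\in(0,\infty]$ be the supremum of the radii $r$ such that $\sec\ge-r^{-2}$ on $B(p,r)$. The next result is \cite[6.8 and 7.3]{P2}. See \cite[Section 3]{Ba18} for a treatment with constants independent of the initial manifold.

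\begin{thm}[Perelman]\label{thm-Perelman}
For each $w>0$ there are positive constants $\bar r,\theta,K,T_w$, depending only on $w$, with the following property. Consider a $\delta$-fine flow as above whose surgery parameter lies below a universal function of the normalized time. Let $p$ be a point of the slice at a time $t\ge T_w/\lambda$.
\begin{enumerate}
\item[(a)] If $\delta/\theta\le r\le\min\{\rho(p),\bar r\sqrt t\}$ and $\vol B(p,r)\ge wr^3$, then the region $B(p,r/4)\times[t-\theta r^2,t]$ is unaffected by surgery and $|\Rm|\le Kr^{-2}$ on it.
\item[(b)] If $\rho(p)\le\bar r\sqrt t$, then $\vol B(p,\rho(p))<w\rho(p)^3$.
\end{enumerate}
\end{thm}

\subsection{Review of Singular Ricci Flows}

A Ricci flow spacetime $\cM$ is a four-manifold with a time function, a vector field $\partial_t$, and metrics on the time slices $\cM_t$ which satisfy the Ricci flow equation. The slices may be incomplete. The maximal integral curves of $\partial_t$ are called worldlines. The following collects Theorems 1.3 and 1.13 of \cite{KL17} and the structure results stated between them.

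\begin{thm}[Kleiner-Lott]\label{thm-KL}
Fix $M$ with $R\ge6$, fix $\lambda$, and let the surgery parameter tend to zero. Along a subsequence the flows with surgery converge to a spacetime $\cM$ with $\cM_0=M$, the singular Ricci flow of $M$, which has the following properties.
\begin{enumerate}
\item[(a)] For each $\Lambda$, the set $\{R\le\Lambda\}$ of the flow with surgery eventually lies in the domain of a time preserving diffeomorphism onto an open subset of $\cM$. Under these maps the metrics converge smoothly.
\item[(b)] The function $R\ge 6$ is proper and integrable on $\cM$, and the slices have finite volume.
\item[(c)] The spacetime has bounded geometry at the scale $R^{-1/2}$. In particular $|\nabla^k\Rm|\le C_kR^{1+k/2}$ and $|\partial_tR|\le CR^2$, with constants depending on $M$.
\item[(d)] In each component of a slice, all but finitely many points have worldlines which extend back to time $0$.
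\end{enumerate}
\end{thm}

The slices of all these flows inherit an orientation from $M$.

\section{Examples of Sequences with Almost Maximal Systole}\label{examples}

\subsection{Topological Hypothesis Removed}

\begin{ex}
The product of a round two-sphere of radius $1/\sqrt3$ with a circle of length $\pi$ has $R=6$ and systole $\pi$. As a constant sequence it satisfies \eqref{hyp-scal}, \eqref{hyp-sys}, and \eqref{hyp-MinA}. So free fundamental groups must be excluded.
\end{ex}

\subsection{Minimal Area Bound Removed}

\begin{ex}\label{ex-bubble}
Remove balls of radius $r_j\to0$ from $\RP^3$ and from the unit sphere $\Sp^3$, and join the two boundaries by a tunnel. By \cite[Proposition 3.2]{Sw} we can keep $R\ge6-1/j$, with a tunnel whose volume tends to zero and whose length stays bounded and is at least $10$. The resulting manifold $M_j$ is diffeomorphic to $\RP^3$.

A noncontractible loop either stays in the punctured $\RP^3$, or contains an arc there which closes up across the removed ball to a noncontractible loop of $\RP^3$. Hence $\sys(M_j)\ge\pi-2r_j$. The volumes are bounded, but the sphere survives in the intrinsic flat limit, by the estimate for tunnels in \cite{Ru}. Thus Theorem \ref{thm-MinA} fails without the bound on $\MinA$, and one cannot take $\Omega_j=M_j$ in Theorem \ref{thm-domains}.
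\end{ex}

\subsection{No Gromov-Hausdorff Convergence to $\RP^3$}

\begin{ex}
In Example \ref{ex-bubble} replace the unit sphere by round spheres whose radii tend to zero. Then $\vol(M_j)\to\pi^2$, so $M_j\VFto\RP^3$ by Corollary \ref{cor-VF}. The long tunnel keeps the diameters away from $\pi/2$, so $M_j$ does not converge to $\RP^3$ in the Gromov-Hausdorff sense.
\end{ex}

\section{Finding a Round Component}\label{flow}

This section is devoted to the following theorem.

\begin{thm}\label{thm-round}
Let $M_j$ be essential with $R\ge6$ and $\liminf\sys(M_j)\ge\pi$. Then there are positive times $t_j\to0$ such that, for large $j$, the time $t_j$ slice of the singular Ricci flow of $M_j$ has a compact component $N_j$, and $N_j$ converges to $\RP^3$ in $C^2$ up to diffeomorphism.
\end{thm}

\subsection{The Systole Along the Flow}

The evolution of stable closed geodesics was studied by Hamilton \cite[Section 12]{Ha} and by Ilmanen and Knopf \cite{IK}. The sharp rate in the next lemma is \cite[Proposition 3.2]{CW}, and Chow and Wan also follow it through surgery on spherical space forms. We include a proof for arbitrary topology.

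\begin{lem}\label{lem-sys}
Let $M$ be essential with $R\ge6$, and let $0<T<\sys(M)^2/4\pi^2$. If $\delta$ is small, then a $\delta$-fine flow from $M$ has an essential component at every time $t\le T$. Each essential component $Y$ at a time $t<T$ satisfies
\begin{equation}\label{eq-sysR}
\sys(Y)^2\ge4\pi^2(T-t),\qquad \min_YR\le\frac3{2(T-t)} .
\end{equation}
In particular $T<1/4$, and so $\sys(M)\le\pi$.
\end{lem}

\begin{proof}
Let $\ell(t)$ be the least length of a noncontractible loop in the time $t$ slice. Between surgeries $\ell$ is locally Lipschitz. At a time of differentiability, let $\gamma$ be a unit speed closed geodesic realizing $\ell$. Its normal holonomy is a rotation by an angle in $[-\pi,\pi]$, so $\gamma$ carries a periodic orthonormal normal frame $V_1,V_2$ with $|V_i'|\le\pi/\ell$. The second variation of length in these two directions gives
\begin{equation}
\ell'=-\int_\gamma\Ric(\gamma',\gamma')\ge-\frac{2\pi^2}{\ell}.
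\end{equation}
Thus $\ell^2+4\pi^2t$ is nondecreasing between surgeries.

Consider a surgery time $t_*\le T$. A shortest noncontractible loop in $Y^+$ avoids the caps. Indeed, a cap together with the adjacent half neck is a ball. An arc in this ball which joins two boundary points and reaches the cap can be replaced by a shorter arc on the boundary sphere. So the loop lies in $X$. It is noncontractible in $Y^-$, because $\partial X$ consists of spheres. Hence $\ell(t_*)\ge\limsup_{t\uparrow t_*}\ell(t)$, and we obtain
\begin{equation}\label{eq-ell}
\ell(t)^2\ge\sys(M)^2-4\pi^2t \qquad\text{for } t\le T.
\end{equation}

For $t<t_*$ close to $t_*$, cap off the closure of $Y^-\setminus X$ to obtain a closed manifold $Y'$. We do this by interpolating each neck to a round cylinder beyond its central sphere and attaching a standard cap. Then $R\ge c/\delta$ on $Y'$ with $c$ universal. If a component of $Y'$ were essential, its systole would be at most $C\sqrt\delta$ by Theorem \ref{thm-width}(a) and (c). Its shortest noncontractible loop would avoid the caps and be noncontractible in $Y^-$, as before. For small $\delta$ this contradicts \eqref{eq-ell}.

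Each component of $Y^-$ is a connected sum of components of $Y^+$, components of $Y'$, and copies of $\Sp^2\times\Sp^1$. So an essential component of $Y^-$ gives rise to an essential component of $Y^+$. By induction, every essential component at a time $t\le T$ has an essential descendant at time $T$. The minimum of $R$ over its descendants satisfies $R_{\min}'\ge\frac23R_{\min}^2$ and does not drop at surgeries. Since it is finite at time $T$, the second inequality in \eqref{eq-sysR} follows.
\end{proof}

For the rest of this section let $M_j$ be as in Theorem \ref{thm-round}. Choose $T_j<\sys(M_j)^2/4\pi^2$ with $T_j\to1/4$, and set
\begin{equation}
\vare_j=\tfrac14-T_j>0,\qquad \tau_j=\sqrt{\vare_j}.
\end{equation}
Take the normalizing factor of $M_j$ to be $\lambda_j\ge j$. Among the flows with surgery which converge to the singular flow of $M_j$, fix one, $\cS_j$, with the following properties. It is $\vare_j$-fine. Theorem \ref{thm-Perelman} and Lemma \ref{lem-sys}, with $T=T_j$, apply to it. Finally, the map of Theorem \ref{thm-KL}(a) is defined on $\{R\le10\}$ and changes the metric there by less than $1/j$ in $C^2$.

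For a fixed $w$, the conditions $t\ge T_w/\lambda_j$ and $r\ge\vare_j/\theta$ of Theorem \ref{thm-Perelman} hold for large $j$ whenever $t$ and $r/\sqrt{\tau_j}$ stay bounded away from zero. This will always be the case below. By \eqref{eq-Rmin} and \eqref{eq-sysR}, every essential component $Y$ of $\cS_j$ at a time with $\tau\ge\tau_j$ satisfies
\begin{equation}\label{eq-pinch}
\frac32\le\tau\min_YR\le\frac3{2(1-\tau_j)},\qquad \sys(Y)^2\ge4\pi^2(1-\tau_j)\tau .
\end{equation}

\subsection{Roundness Near the Extinction Time}

Let $Y_j$ be an essential component of $\cS_j$ at the time $\frac14-\tau_j$, with its metric multiplied by $\tau_j^{-1}$. In this subsection all lengths, including $\rho$, refer to the rescaled flows. We parametrize these by the backward time $\sigma=\tau/\tau_j\ge1$, so that $R\ge3/(2\sigma)$. The scale $\bar r\sqrt t$ of Theorem \ref{thm-Perelman} now tends to infinity.

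We call a sequence of points $q_j\in Y_j$, or a subsequence, \emph{thick} if $\rho(q_j)\ge1$ and $\vol B(q_j,1)$ is bounded away from zero.

\begin{lem}\label{lem-thick}
There is a thick sequence, defined for all large $j$. For every thick sequence, a subsequence of $(Y_j,q_j)$ converges smoothly to a complete manifold with $\sec\ge0$ and $R\ge3/2$.
\end{lem}

\begin{proof}
The function $r=\min\{\rho,1\}$ is positive and $1$-Lipschitz on $Y_j$. Choose a smooth $\hat r$ with $r/2\le\hat r\le r$, and let $\hat g=\hat r^{-2}g$. By \eqref{eq-pinch} the systole of $\hat g$ is at least $1$, so $\UW_2(Y_j,\hat g)\ge1/3$. By Theorem \ref{thm-width}(b), the $\hat g$-ball of radius $1/4$ about some point $q_j$ has $\hat g$-volume at least $c_0/64$.

On $B(q_j,r(q_j)/2)$ we have $r(q_j)/4\le\hat r\le3r(q_j)/2$. So this ball contains the $\hat g$-ball, and
\begin{equation}
\vol B(q_j,r(q_j))\ge 64^{-2}c_0\, r(q_j)^3 .
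\end{equation}
For large $j$, Theorem \ref{thm-Perelman}(b) rules out $r(q_j)=\rho(q_j)$. Hence $r(q_j)=1$ and the sequence is thick.

Now let $q_j$ be any thick sequence. If $\rho(q_j)$ were bounded along a subsequence, then $\rho(q_j)^{-3}\vol B(q_j,\rho(q_j))$ would be bounded away from zero along it, contrary to Theorem \ref{thm-Perelman}(b). So $\rho(q_j)\to\infty$. By volume comparison, unit balls within any fixed distance of $q_j$ have volume bounded away from zero. Theorem \ref{thm-Perelman}(a) and Shi's estimates bound the curvature and all its derivatives there, and a smooth limit exists along a subsequence. It has $\sec\ge0$ because $\rho(q_j)\to\infty$.
\end{proof}

\begin{lem}\label{lem-compact}
Every limit of a thick sequence is compact.
\end{lem}

\begin{proof}
We first show that such a limit contains no line. Otherwise it splits as $\R\times\Sigma$. The surface $\Sigma$ is orientable and has $R\ge3/2$, so it is a two-sphere. Let $a>0$ be its area.

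Suppose that the flows converge on the backward time interval $[1,\sigma]$ to the product of $\R$ with a Ricci flow on $\Sigma$. This holds for $\sigma=1$. At the backward time $\sigma$ the surface has $R\ge3/(2\sigma)$, so the Gauss-Bonnet and Myers theorems give
\begin{equation}\label{eq-area}
\area(\Sigma_\sigma)=a+8\pi(\sigma-1),\qquad \operatorname{diam}(\Sigma_\sigma)\le\pi\sqrt{4\sigma/3}.
\end{equation}
Hence every ball of radius $\sqrt\sigma$ in $\R\times\Sigma_\sigma$ has volume at least $2w\sigma^{3/2}$, where $w>0$ depends only on $a$.

Apply Theorem \ref{thm-Perelman}(a) with this $w$ and $r=\sqrt\sigma$ at all points within bounded distance of the base point. After passing to a subsequence, the limit flow extends to the backward time $(1+\theta/2)\sigma$ as a complete flow of bounded curvature. It has $\sec\ge0$ by the Hamilton-Ivey estimate, since the rescaled elapsed times tend to infinity. Its earliest slice has two ends and therefore splits. By uniqueness \cite{CZ} the whole flow is a product.

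Since $\theta$ does not depend on $\sigma$, finitely many steps take us past $\sigma=3$. There \eqref{eq-area} gives
\begin{equation}
8\pi=\int_{\Sigma_3}R\ge\tfrac12(a+16\pi),
\end{equation}
which is absurd.

Now suppose that a limit $Y_\infty$ is noncompact, and let $\gamma$ be a ray in it. We claim that
\begin{equation}\label{eq-ray}
\limsup_{i\to\infty}\ \vol B(\gamma(i),1)>0 .
\end{equation}
By \cite{CG}, either $Y_\infty$ is diffeomorphic to $\R^3$ or its universal cover splits off a line. In the second case the other factor is compact, since $R\ge3/2$. The covering is then finite because $Y_\infty$ is noncompact, and \eqref{eq-ray} is clear.

In the first case, the distance from $\gamma(0)$ has no critical points outside a compact set, by Toponogov's theorem. Since $Y_\infty$ has one end, large distance spheres are connected. Theorem \ref{thm-width}(d) then shows that all of $Y_\infty$ lies within some distance $D$ of $\gamma$. So $B(\gamma(0),L)$ is covered by the balls $B(\gamma(i),D+1)$ with integers $0\le i\le L+D$. The volume of $B(\gamma(0),L)$ grows at least linearly \cite{Ya}, and volume comparison yields \eqref{eq-ray}.

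By \eqref{eq-ray} and a diagonal argument, we can choose a new thick sequence whose points correspond to points going to infinity along $\gamma$, so slowly that its limit contains a line. This was excluded above.
\end{proof}

\begin{lem}\label{lem-late}
The manifolds $Y_j$ converge smoothly to $(\RP^3,4g_0)$ up to diffeomorphism.
\end{lem}

\begin{proof}
By Lemmas \ref{lem-thick} and \ref{lem-compact}, every subsequence has a further subsequence converging to a closed manifold $Y_\infty$. By Theorem \ref{thm-Perelman}(a) the flows converge on a short backward time interval. By \eqref{eq-pinch}, equality holds in $R\ge3/(2\sigma)$ at a point of the final slice. Hence \eqref{eq-strong} shows that $Y_\infty$ is a quotient of the sphere of radius $2$. It is not simply connected, and its systole is at least $2\pi$ by \eqref{eq-pinch}. So every nontrivial deck transformation is the antipodal map.
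\end{proof}

\subsection{Returning to Small Times}

\begin{proof}[Proof of Theorem \ref{thm-round}]
Fix a small $\eta>0$. Call a component of the time $t$ slice \emph{$\eta$-round} if its metric, multiplied by $(4\tau)^{-1}$, is within $\eta$ of $g_0$ in $C^2$ under some diffeomorphism with $\RP^3$.

Let $Y$ be an $\eta$-round component of $\cS_j$ at a time $t\in[\eta,\frac14-\tau_j]$. For large $j$, Theorem \ref{thm-Perelman}(a) applies at every point of $Y$ with $w=1$ and $r=\min\{1,\bar r\}\sqrt{\eta\tau}$. So $Y$ evolves smoothly on $[t-2\beta\tau,t]$ with $|\Rm|\le C/\tau$, where $\beta\in(0,\eta)$ and $C$ depend only on $\eta$.

We claim that for large $j$, independently of $t$ and $Y$, this component is also $\eta$-round at the time $t-\beta\tau$. If not, rescale a sequence of counterexamples by $\tau^{-1}$ and pass to a smooth limit flow on $\RP^3$. The components are essential, so \eqref{eq-pinch} and \eqref{eq-strong} show that the limit is the round shrinking flow, with equality in \eqref{eq-Rmin}. This is a contradiction.

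By Lemma \ref{lem-late} we can start at $\tau=\tau_j$. Each application of the claim multiplies $\tau$ by $1+\beta$, so we reach an $\eta$-round component at a time in $(0,\eta)$. Now let $\eta$ tend to zero slowly with $j$. These components have $R\le10$ for large $j$. By our choice of $\cS_j$, their images in the singular flows are compact components which converge to $\RP^3$ in $C^2$.
\end{proof}

\section{Heat Flow Through Singularities}\label{heat}

In this section $M$ is a fixed closed, connected, oriented three-manifold with $R\ge6$, and $\cM$ is its singular Ricci flow restricted to a time interval $[0,t_0]$ with $t_0<1/4$. We use only parts (b) and (c) of Theorem \ref{thm-KL}. So everything also applies to a double cover of $\cM$ whose initial slice is connected. The constants implicit in $O(\cdot)$ may depend on $\cM$ and on the functions involved. They do not enter the final estimates.

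Heat kernels on singular Ricci flows have been studied in \cite{La,Ba23,Li}. The facts we need have short direct proofs, which we give.

\subsection{Bounded Solutions}

\begin{lem}\label{lem-heat}
Let $0\le s<t_0$.
\begin{enumerate}
\item[(a)] Let $v$ be continuous on $\cM_{[s,t_0]}$, and smooth with $\Box v\le0$ where it is positive. If $v\le0$ on $\cM_s$ and $v\le O(\sqrt R)$, then $v\le0$.
\item[(b)] Each $f\in C_c^\infty(\cM_s)$ is the initial value of a unique bounded solution $Pf$ of $\Box Pf=0$. It satisfies
\begin{equation}\label{eq-heatbounds}
|Pf|\le\sup|f|,\qquad |\nabla Pf|\le\sup|\nabla f|,\qquad |\nabla^2Pf|=O(\sqrt R).
\end{equation}
\item[(c)] If $N$ is a compact component of $\cM_{t_0}$, there is a smooth $u:\cM\to[0,1]$ with
\begin{equation}\label{eq-conj}
\partial_tu+\Delta u-Ru=0,\qquad u|_{\cM_{t_0}}=1_N .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is positive somewhere, then $v-\eta R$ attains a positive maximum for small $\eta>0$, since $R$ is proper. This happens after the time $s$, so $\Box(v-\eta R)\ge0$ there. This is impossible because $\Box R>0$. We have proved (a) and the uniqueness in (b).

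Given a compact subset of $\cM_{[s,t_0]}$, choose a fine partition $s=s_0<\dots<s_m=t_0$ and relatively compact product regions $U_i\times[s_i,s_{i+1}]$ whose union is a neighborhood of it. Solve the heat equation successively on these regions with zero lateral data, extending by zero at each step. The result is bounded by $\sup|f|$, and near the compact set it is a smooth solution with initial value $f$. Exhausting the spacetime and using interior estimates, we obtain $Pf$. The same construction backward in time proves (c), since $R>0$.

Interior estimates at the scale $R^{-1/2}$ give $|\nabla Pf|=O(\sqrt R)$. They apply up to the time $s$, because $f$ vanishes where $R$ is large, so that $Pf$ can be extended there by zero to slightly earlier times. The Bochner formula reads
\begin{equation}\label{eq-Bochner}
\Box|\nabla Pf|^2=-2|\nabla^2Pf|^2 .
\end{equation}
By Kato's inequality, (a) applies to $|\nabla Pf|-\sup|\nabla f|$. Finally, interior estimates for the linear parabolic system satisfied by the bounded one-form $dPf$ give the Hessian bound.
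\end{proof}

For $s=0$ the operator $P$ is positive and $P1=1$. So each $y\in\cM$ determines a probability measure $\nu_y$ on $M$ by
\begin{equation}
Pf(y)=\int_Mf\,d\nu_y .
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\chi_\Lambda=\chi(R/\Lambda)$ have compact support, increase to $1$, and satisfy
\begin{equation}\label{eq-cutoff}
|\nabla\chi_\Lambda|^2+|\Delta\chi_\Lambda|+|\partial_t\chi_\Lambda|=O(R)\,1_{\{R\ge\Lambda\}}
\end{equation}
uniformly in $\Lambda$. They allow us to integrate by parts.

\begin{lem}\label{lem-parts}
Let $F$ be a bounded smooth function and $\xi=O(\sqrt R)$ a smooth spatial vector field on $\cM_{[s,t_0]}$. Suppose that
\begin{equation}
\partial_tF+\Delta F-RF=\Div\xi+G,
\end{equation}
where $G$ is integrable or does not change sign. Then
\begin{equation}
\int_{\cM_{t_0}}F-\int_{\cM_s}F=\iint_{\cM_{[s,t_0]}}G .
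\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation*}
\frac d{dt}\int\chi_\Lambda F=\int\chi_\Lambda G+\int\Big(F(\partial_t\chi_\Lambda-\Delta\chi_\Lambda)-\langle\nabla\chi_\Lambda,\xi\rangle\Big).
\end{equation*}
By \eqref{eq-cutoff} and the integrability of $R$, the time integral of the last term tends to zero as $\Lambda\to\infty$.
\end{proof}

\subsection{Distances at Time Zero}

For smooth closed flows the next estimate is Bamler's variance bound \cite{Ba20}, with a slightly worse constant. We use his variation fields, but apply the maximum principle on a space of paths. In this way no minimizing geodesics are needed in the incomplete slices.

\begin{prop}\label{prop-var}
If $y,y'\in\cM_{t_0}$ are joined in $\cM_{t_0}$ by a curve of length $L\ge0$, then
\begin{equation}
\int_M\int_M d_M(x,x')^2\,d\nu_y(x)\,d\nu_{y'}(x')\le L^2+15t_0 .
\end{equation}
\end{prop}

\begin{proof}
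The function $d_M^2$ is a uniform limit of finite sums $\sum_kf_k(x)h_k(x')\le d_M(x,x')^2$ with $f_k,h_k$ smooth. Fix such a sum, and for $y,y'$ in a common slice let $D(y,y')=\sum_kPf_k(y)Ph_k(y')$. For $\eta>0$, $t\in[0,t_0]$, and an $H^1$ curve $\gamma:[0,1]\to\cM_t$, define
\begin{equation}
Q(t,\gamma)=\int_0^1\big(|\gamma'|^2+\eta R(\gamma)\big)\,ds+15t-D(\gamma(0),\gamma(1)).
\end{equation}
It is enough to prove $Q\ge0$, since we may then let $\eta\to0$.

The function $D$ is bounded. So on a sublevel set of $Q$, both $\min_\gamma R$ and $\int\sqrt R\,|\gamma'|$ are bounded. Since $|\nabla\log R|=O(\sqrt R)$, the curves in this sublevel set lie in a fixed compact subset of $\cM$. By weak compactness in $H^1$, the functional $Q$ attains its minimum at some $(t,\gamma)$, and $\gamma$ is smooth by its Euler-Lagrange equation. If $t=0$, the minimum is nonnegative.

Suppose that $t>0$. Moving $\gamma$ along worldlines, we get
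\begin{equation}\label{eq-Qt}
0\ge\partial_tQ=\int_0^1\big(-2\Ric(\gamma',\gamma')+\eta\,\partial_tR\big)\,ds+15-\partial_tD .
\end{equation}
Let $e_1,e_2,e_3$ be a parallel orthonormal frame along $\gamma$. Consider the six variations $\exp_{\gamma(s)}(\epsilon V(s))$ with $V=\cos(\pi s/2)e_i$ or $V=\sin(\pi s/2)e_i$. The sum of the six second derivatives of $Q$ is nonnegative, that is,
\begin{equation}\label{eq-Qss}
0\le\frac{3\pi^2}2+\int_0^1\big(-2\Ric(\gamma',\gamma')+\eta\,\Delta R\big)\,ds-(\Delta_y+\Delta_{y'})D .
\end{equation}
Since $\partial_tD=(\Delta_y+\Delta_{y'})D$ and $\Box R>0$, the inequalities \eqref{eq-Qt} and \eqref{eq-Qss} imply $15\le3\pi^2/2$. This is false.
\end{proof}

\subsection{Volume and Orientation at Time Zero}

Part (b) below is a dual form of the monotonicity of Perelman's $\mathcal F$-functional \cite{P1}.

\begin{prop}\label{prop-u}
Let $N$ be a compact component of $\cM_{t_0}$, let $u$ be as in \eqref{eq-conj}, and put $I=\int_NR$. On the initial slice $M$ the function $u$ has the following properties.
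\begin{enumerate}
\item[(a)] $u\dvol_M=\int_N\nu_y\dvol_N(y)$. In particular $\int_Mu=\vol(N)$.
\item[(b)] $\int_M|\nabla u|^2\le I-6\vol(N)$.
\item[(c)] $\int_Mu(1-u)\le2t_0I$.
\item[(d)] If $f_0,\dots,f_3\in C^\infty(M)$ satisfy $|f_i|,|\nabla f_i|\le L$, and $\phi_i=Pf_i$, then
\begin{equation*}
\Big|\int_Mu^2f_0\,df_1\wedge df_2\wedge df_3-\int_N\phi_0\,d\phi_1\wedge d\phi_2\wedge d\phi_3\Big|\le C(L)\sqrt{t_0}\,I,
\end{equation*}
where $C(L)$ depends only on $L$.
\end{enumerate}
\end{prop}

\begin{proof}
For any smooth function $v$ we have
\begin{equation}\label{eq-uv}
(\partial_t+\Delta-R)(uv)=2\Div(u\nabla v)+u\,\Box v .
\end{equation}
So Lemma \ref{lem-parts} gives
\begin{equation}\label{eq-dual}
\int_{\cM_s}fu=\int_NPf\qquad\text{for } f\in C_c^\infty(\cM_s),
\end{equation}
and the case $s=0$ is (a). Taking $F=u^2$ and $\xi=0$ in the same lemma, and using (a), we find
\begin{equation}\label{eq-L2}
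\int_Mu(1-u)=\vol(N)-\int_Mu^2=\iint_{\cM}\big(2|\nabla u|^2+Ru^2\big).
\end{equation}
In particular $\int_{\cM_s}(|\nabla u|^2+R)$ is finite for almost every $s$. It is also finite for $s=0$. We claim that for all such $s<t_0$,
\begin{equation}\label{eq-F}
\int_{\cM_s}\big(|\nabla u|^2+Ru\big)\le I .
\end{equation}

Let $f\in C_c^\infty(\cM_s)$, $\phi=Pf$, and $W=R+2\Delta\phi-|\nabla\phi|^2$. From $\Box\Delta\phi=2\langle\Ric,\nabla^2\phi\rangle$ and \eqref{eq-Bochner} we get
\begin{equation}
\Box W=2|\Ric+\nabla^2\phi|^2\ge0 .
\end{equation}
By \eqref{eq-heatbounds} we have $-W\le O(\sqrt R)$. On $\cM_s$ the function $W$ equals $R$ outside the support of $f$, so $\chi_\Lambda W\le W$ on $\cM_s$ for large $\Lambda$. Lemma \ref{lem-heat}(a) then gives $P(\chi_\Lambda W|_{\cM_s})\le W$. By \eqref{eq-dual}, and because $N$ is closed,
\begin{equation}
\int_{\cM_s}\chi_\Lambda Wu\le\int_NW\le I .
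\end{equation}
Let $\Lambda\to\infty$, integrate by parts, and use $u\le1$ to obtain
\begin{equation}
\int_{\cM_s}\big(Ru-2\langle\nabla f,\nabla u\rangle-|\nabla f|^2\big)\le I .
\end{equation}
Now take $f=-\chi_\Lambda u$. By \eqref{eq-cutoff} and our choice of $s$, we have $\nabla f\to-\nabla u$ in $L^2(\cM_s)$ as $\Lambda\to\infty$. This proves \eqref{eq-F}. Part (b) follows from the case $s=0$, and part (c) from \eqref{eq-L2}.

For (d), all constants $C$ depend only on $L$. Put $H=\sum_i|\nabla^2\phi_i|$. Apply Lemma \ref{lem-parts} and \eqref{eq-uv} with $v=|\nabla\phi_i|^2$. Together with \eqref{eq-Bochner} and \eqref{eq-F}, and since $6\vol(N)\le I$ and $R\ge6$, this gives
\begin{equation}\label{eq-ints}
\iint_\cM uH^2\le CI,\qquad \iint_\cM\big(|\nabla u|^2+Ru+u\big)\le 2t_0I .
\end{equation}

Write $\phi_0\,d\phi_1\wedge d\phi_2\wedge d\phi_3=J\dvol$ on each slice. Then $|J|\le C$ and $|\nabla J|\le C(1+H)$. Differentiate this form in time using $\partial_t\phi_i=\Delta\phi_i$, and rewrite
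\begin{equation*}
\phi_0\,d(\Delta\phi_1)\wedge d\phi_2\wedge d\phi_3=d\big(\phi_0\,\Delta\phi_1\,d\phi_2\wedge d\phi_3\big)-\Delta\phi_1\,d\phi_0\wedge d\phi_2\wedge d\phi_3,
\end{equation*}
and likewise for $\phi_2$ and $\phi_3$. We obtain $\partial_tJ-RJ=\Div\xi_0+b$ with $|\xi_0|+|b|\le CH$. Since $(\partial_t+\Delta)u^2=2|\nabla u|^2+2Ru^2$, it follows that
\begin{equation}
(\partial_t+\Delta-R)(u^2J)=\Div\big(u^2(\xi_0+\nabla J)\big)+G,
\end{equation}
where
\begin{equation}
G=2u\langle\nabla u,\nabla J-\xi_0\rangle+u^2b+2J\big(|\nabla u|^2+Ru^2\big).
\end{equation}
By \eqref{eq-ints} and the Cauchy-Schwarz inequality, $\iint|G|\le C\sqrt{t_0}\,I$. The vector field is $O(\sqrt R)$ by \eqref{eq-heatbounds}, so Lemma \ref{lem-parts} yields (d).
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

Let $M_j$ be as in Theorem \ref{thm-domains}, with $R\ge6$, and let $t_j$ and $N_j$ be given by Theorem \ref{thm-round}. We identify $N_j$ with $\RP^3$ so that its metric converges to $g_0$ in $C^2$. Since $\RP^3$ has an orientation reversing isometry, we may assume that the orientations agree. Then
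\begin{equation}\label{eq-N}
\vol(N_j)\to\pi^2,\qquad \int_{N_j}R\to6\pi^2 .
\end{equation}
We apply Section \ref{heat} with $t_0=t_j$. We write $u_j$ for the resulting function on $M_j$, keep the notation $\nu_y$ for $y\in N_j$, and set $\alpha_j=\sqrt{15t_j}\to0$.

\subsection{Distances Above and Below}

\begin{lem}\label{lem-dist}
For large $j$, the manifold $M_j$ contains an embedded projective plane, and there is a map $z_j:\RP^3\to M_j$ such that
\begin{gather}
\int_{M_j}d_j(z_j(y),x)^2\,d\nu_y(x)\le\alpha_j^2,\label{eq-center}\\
\big|d_j(z_j(y),z_j(y'))-d_0(y,y')\big|\le\eta_j\label{eq-distortion}
\end{gather}
for all $y,y'\in\RP^3$, where $0<\eta_j\to0$.
\end{lem}

\begin{proof}
By Theorem \ref{thm-KL}(d) we can choose an embedded projective plane in $N_j$ all of whose worldlines extend back to time $0$. They sweep out a compact, properly embedded hypersurface $\RP^2\times[0,t_j]$ in the spacetime over $[0,t_j]$. Intersection numbers modulo two with this hypersurface define a double cover of the spacetime.

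A projective plane in an oriented three-manifold is one-sided, so some loop crosses it exactly once. The cover is therefore connected over both $N_j$ and $M_j$. Over $N_j$ it is $\Sp^3\to\RP^3$. Over $M_j$ we denote it by $(\widetilde M_j,\tilde d_j)$, with deck transformation $\iota$. We have
\begin{equation}\label{eq-deck}
\tilde d_j(x,\iota x)\ge\sys(M_j)\qquad\text{for all } x\in\widetilde M_j .
\end{equation}

Let $\tilde\nu_y$, for $y\in\Sp^3$, be the heat measures of the cover. By uniqueness of bounded solutions they project to the heat measures on $M_j$, and $\tilde\nu_{-y}=\iota_*\tilde\nu_y$. Proposition \ref{prop-var} with $y=y'$ provides a point $\tilde z(y)\in\widetilde M_j$ with
\begin{equation}
\int\tilde d_j(\tilde z(y),x)^2\,d\tilde\nu_y(x)\le\alpha_j^2 .
\end{equation}
We choose these points so that $\tilde z(-y)=\iota\tilde z(y)$. Integrate the triangle inequality against $\tilde\nu_y\otimes\tilde\nu_{y'}$ and apply Proposition \ref{prop-var} again. This shows that $\tilde d_j(\tilde z(y),\tilde z(y'))$ exceeds the distance of $y$ and $y'$ in the cover of $N_j$ by at most $3\alpha_j$. Thus, uniformly in $y$ and $y'$,
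\begin{equation}\label{eq-above}
\tilde d_j(\tilde z(y),\tilde z(y'))\le d_{\Sp^3}(y,y')+o(1).
\end{equation}

For the lower bound we use \eqref{eq-deck} at $\tilde z(y')$, and then \eqref{eq-above} for the pair $y,-y'$:
\begin{align*}
\tilde d_j(\tilde z(y),\tilde z(y'))&\ge\sys(M_j)-\tilde d_j(\tilde z(y),\tilde z(-y'))\\
&\ge\pi-d_{\Sp^3}(y,-y')-o(1)=d_{\Sp^3}(y,y')-o(1).
\end{align*}
The map $\tilde z$ descends to a map $z_j$. Distances in both quotients are minima over lifts, so \eqref{eq-center} and \eqref{eq-distortion} follow.
\end{proof}

\subsection{The Domains and Their Limit}

\begin{lem}\label{lem-domains}
There are compact smooth domains $\Omega_j\subset M_j$, lying within distance $3\sqrt{\alpha_j}$ of $z_j(\RP^3)$, such that
\begin{equation}\label{eq-domains}
\area(\partial\Omega_j)\to0,\qquad \int_{M_j}\big(|1_{\Omega_j}-u_j|+|1_{\Omega_j}-u_j^2|\big)\to0 .
\end{equation}
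\end{lem}

\begin{proof}
By Proposition \ref{prop-u} and \eqref{eq-N},
\begin{equation}\label{eq-uj}
\int u_j\to\pi^2,\qquad \int|\nabla u_j|^2\to0,\qquad \int u_j(1-u_j)\to0 .
\end{equation}
Let $B_j$ be the set of points at distance more than $\sqrt{\alpha_j}$ from $z_j(\RP^3)$. Proposition \ref{prop-u}(a), \eqref{eq-center}, and Chebyshev's inequality give $\int_{B_j}u_j\le\alpha_j\vol(N_j)$.

Choose a smooth $\zeta_j:M_j\to[0,1]$ which equals $1$ off $B_j$, vanishes at distance more than $3\sqrt{\alpha_j}$ from $z_j(\RP^3)$, and has $|\nabla\zeta_j|\le1/\sqrt{\alpha_j}$. Put $\psi_j=\zeta_ju_j$. Then $\int|\psi_j-u_j|\to0$ and $\int\psi_j(1-\psi_j)\to0$. The set $\{\psi_j\ge1/4\}$ has volume at most $4\vol(N_j)$, so the coarea formula gives
\begin{equation*}
\int_{1/4}^{1/2}\area\{\psi_j=a\}\,da\le\Big(4\vol(N_j)\int|\nabla u_j|^2\Big)^{1/2}+\sqrt{\alpha_j}\vol(N_j)\to0 .
\end{equation*}
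Choose regular values $a_j\in(\frac14,\frac12)$ with $\area\{\psi_j=a_j\}\to0$, and let $\Omega_j=\{\psi_j\ge a_j\}$. Since $|1_{\Omega_j}-\psi_j|\le4\psi_j(1-\psi_j)$, the second part of \eqref{eq-domains} follows from \eqref{eq-uj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-domains}]
By \eqref{eq-distortion}, the formula
\begin{equation}
d(x,y)=\inf_{y'\in\RP^3}\big(d_j(x,z_j(y'))+\eta_j+d_0(y',y)\big),\qquad x\in M_j,\ y\in\RP^3,
\end{equation}
extends $d_j$ and $d_0$ to a metric on $M_j\sqcup\RP^3$. Glue these spaces along $\RP^3$, and embed the resulting separable metric space isometrically in $\ell^\infty$. By \eqref{eq-center}, every Lipschitz function $f$ on $\ell^\infty$ satisfies
\begin{equation}\label{eq-uniform}
\Big|\int_{M_j}f\,d\nu_y-f(y)\Big|\le(\alpha_j+\eta_j)\operatorname{Lip}(f)\qquad\text{for all } y\in N_j=\RP^3 .
\end{equation}

If $f$ is also bounded, then \eqref{eq-domains}, Proposition \ref{prop-u}(a), and \eqref{eq-uniform} give $\int_{\Omega_j}f\to\int_{\RP^3}f$. So the volume measures converge weakly and $\vol(\Omega_j)\to\pi^2$. In particular every ball centered on $\RP^3$ eventually meets $\Omega_j$. On the other hand, $\Omega_j$ lies within $3\sqrt{\alpha_j}+\eta_j$ of $\RP^3$. This proves measured Gromov-Hausdorff convergence.

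By Theorem \ref{thm-currents}(b), it remains to show that $\cur{\Omega_j}\to\cur{\RP^3}$ weakly. Let $f_0,\dots,f_3$ be Lipschitz functions on $\ell^\infty$. We may assume that they are bounded, because all the supports lie in one bounded set. Choose $f_{i,j}\in C^\infty(M_j)$ within $1/j$ of $f_i$, with $|f_{i,j}|$ and $|\nabla f_{i,j}|$ bounded by a constant $L$ independent of $j$, and such that substituting them for the $f_i$ changes the value of $\cur{\Omega_j}$ by at most $1/j$. Let $\phi_{i,j}$ be the restriction of $Pf_{i,j}$ to $N_j$. By \eqref{eq-domains} and Proposition \ref{prop-u}(d),
\begin{equation}
\cur{\Omega_j}(f_0,\dots,f_3)=\cur{\RP^3}(\phi_{0,j},\dots,\phi_{3,j})+o(1).
\end{equation}
The functions $\phi_{i,j}$ are uniformly Lipschitz by \eqref{eq-heatbounds}, and they converge uniformly to $f_i|_{\RP^3}$ by \eqref{eq-uniform}. So the right side converges to $\cur{\RP^3}(f_0,\dots,f_3)$. We conclude that
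\begin{equation}\label{eq-flat}
\mathcal F\big(\cur{\Omega_j}-\cur{\RP^3}\big)\to0\qquad\text{in }\ell^\infty,
\end{equation}
which completes the proof.
\end{proof}

\subsection{Filling the Complement}

The next lemma involves no curvature. Its proof moves a surface through nested regions without increasing its area, much as in the nested sweepouts of Chambers and Liokumovich \cite{CL}.

\begin{lem}\label{lem-fill}
Let $M$ be a closed, connected, oriented Riemannian three-manifold, embedded in $\ell^\infty$ by a distance preserving map. Let $\Omega\subset M$ satisfy $\Per(\Omega)\le\vare$, where $0<\vare<\min\{1,\MinA(M)\}$. Then
\begin{equation}
\min\big\{\mathcal F(\cur\Omega),\ \mathcal F(\cur M-\cur\Omega)\big\}\le C\,(1+\vol(M))\sqrt\vare
\end{equation}
with a universal constant $C$.
\end{lem}

\begin{proof}
Put $v=\vare^{3/2}$. Say that $E$ is \emph{inward minimizing} if there is $v'>0$ such that $\Per(E)\le\Per(G)$ whenever $G\subset E$ and $\vol(E\setminus G)\le v'$. Define \emph{outward minimizing} in the same way with supersets. We will use
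\begin{equation}\label{eq-submod}
\Per(G\cap E)+\Per(G\cup E)\le\Per(G)+\Per(E).
\end{equation}

Start with $E_0=\Omega$. Let $E_{i+1}$ minimize perimeter among the sets $E\subset E_i$ with $\vol(E_i\setminus E)\le v$. Stop after the first step which removes volume less than $v$. The set obtained at that step is inward minimizing.

From this set continue in the other direction. Let $E_{i+1}$ minimize perimeter among the sets $E\supset E_i$ with $\vol(E\setminus E_i)\le v$. Stop after the first step which adds volume less than $v$. The final set $E_m$ is outward minimizing.

Each outward step preserves the inward minimizing property, with the same $v'$. Indeed, let $G\subset E_{i+1}$ with $\vol(E_{i+1}\setminus G)\le v'$. Then $\Per(G\cap E_i)\ge\Per(E_i)$ and $\Per(G\cup E_i)\ge\Per(E_{i+1})$, so \eqref{eq-submod} gives $\Per(G)\ge\Per(E_{i+1})$.

Thus $E_m$ is both inward and outward minimizing. By \eqref{eq-submod} it minimizes perimeter under all changes of small volume. Its boundary is therefore a smooth closed embedded minimal surface, of area at most $\vare<\MinA(M)$. So this boundary is empty, and $E_m$ is $\emptyset$ or $M$ up to a null set.

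All the sets $E_i$ have perimeter at most $\vare$, and $m\le2\vol(M)/v+2$. By Theorem \ref{thm-currents}(a) there are integral currents $U_i$ in $\ell^\infty$ with $\partial U_i=\partial\cur{E_i}$ and $\mass(U_i)\le Cv$, where we take $U_m=0$. Consecutive cycles $\cur{E_i}-U_i$ differ by a cycle of mass at most $Cv$, which bounds a current of mass at most $Cv^{4/3}$. Summing, we get
\begin{equation}
\mathcal F(\cur\Omega-\cur{E_m})\le Cv+Cmv^{4/3}\le C(1+\vol(M))\sqrt\vare. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-MinA}]
In the proof of Theorem \ref{thm-domains} we embedded all of $M_j$ in $\ell^\infty$ by a distance preserving map. By \eqref{hyp-MinA}, \eqref{eq-domains}, and Lemma \ref{lem-fill}, the smaller of $\mathcal F(\cur{\Omega_j})$ and $\mathcal F(\cur{M_j}-\cur{\Omega_j})$ tends to zero. By \eqref{eq-flat} the first tends to $\mathcal F(\cur{\RP^3})>0$. So the second tends to zero, and \eqref{eq-flat} gives $\mathcal F(\cur{M_j}-\cur{\RP^3})\to0$.
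\end{proof}

\section{Applications to Volume Convergence and Topology}\label{applications}

Theorem \ref{thm-MinA} does not assert that the volumes converge. They do converge under either hypothesis below. The second is the one used for Llarull's theorem in \cite{ABK}.

\begin{cor}\label{cor-VF}
Let $M_j$ be as in Theorem \ref{thm-domains}. Suppose either that $\limsup\vol(M_j)\le\pi^2$, or that the Cheeger constants of $M_j$ are bounded away from zero. Then
\begin{equation}
M_j\VFto\RP^3 .
\end{equation}
\end{cor}

\begin{proof}
We know that $\vol(\Omega_j)\to\pi^2$ and $\area(\partial\Omega_j)\to0$. Under either hypothesis it follows that $\vol(M_j\setminus\Omega_j)\to0$. This volume bounds $\mathcal F(\cur{M_j}-\cur{\Omega_j})$, so \eqref{eq-flat} gives the result.
\end{proof}

Finally, the constant in \eqref{eq-BBEN} can be improved uniformly over all topologies which have no projective summand.

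\begin{cor}
There is a universal $\vare_0>0$ with the following property. If $M$ is a closed, connected, oriented Riemannian three-manifold whose fundamental group is not free, and
\begin{equation}
R\ge6,\qquad \sys(M)>\pi-\vare_0,
\end{equation}
then $\RP^3$ is a connected summand of $M$.
\end{cor}

\begin{proof}
Otherwise there is a sequence of counterexamples satisfying \eqref{hyp-sys}. By Lemma \ref{lem-dist} they eventually contain embedded projective planes. A tubular neighborhood of a projective plane in an oriented three-manifold is $\RP^3$ with a ball removed, which is a contradiction.
\end{proof}

\begin{thebibliography}{BBEN10}

\bibitem[ABK23]{ABK} B. Allen, E. Bryden, and D. Kazaras, \emph{On the stability of Llarull's theorem in dimension three}, arXiv:2305.18567.

\bibitem[APS24]{APS} B. Allen, R. Perales, and C. Sormani, \emph{Volume above distance below}, J. Differential Geom. 126 (2024).

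\bibitem[AK00]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).

\bibitem[Bam18]{Ba18} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow, A: Generalizations of Perelman's long-time estimates}, Geom. Topol. 22 (2018).

\bibitem[Bam20]{Ba20} R. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Bam23]{Ba23} R. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023).

\bibitem[BM17]{BM} R. Bamler and D. Maximo, \emph{Almost-rigidity and the extinction time of positively curved Ricci flows}, Math. Ann. 369 (2017).

\bibitem[BBEN10]{BBEN} H. Bray, S. Brendle, M. Eichmair, and A. Neves, \emph{Area-minimizing projective planes in 3-manifolds}, Comm. Pure Appl. Math. 63 (2010).

\bibitem[CL20]{CL} G. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. 219 (2020).

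\bibitem[CG72]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).

\bibitem[CZ06]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

\bibitem[CW26]{CW} T.-K. A. Chow and J. Wan, \emph{Small normal curvature and three-manifold topology}, arXiv:2608.18002.

\bibitem[DS25]{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025).

\bibitem[Gro83]{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).

\bibitem[GL83]{GL} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem[Gut17]{Gu} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson width}, J. Topol. Anal. 9 (2017).

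\bibitem[Ham95]{Ha} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995.

\bibitem[HZ24]{HZ} S. Hirsch and Y. Zhang, \emph{Stability of Llarull's theorem in all dimensions}, Adv. Math. 458 (2024).

\bibitem[IK03]{IK} T. Ilmanen and D. Knopf, \emph{A lower bound for the diameter of solutions to the Ricci flow with nonzero $H^1(M^n;\R)$}, Math. Res. Lett. 10 (2003).

\bibitem[KSX23]{KSX} D. Kazaras, A. Song, and K. Xu, \emph{Scalar curvature and volume entropy of hyperbolic 3-manifolds}, arXiv:2312.00138.

\bibitem[KX23]{KX} D. Kazaras and K. Xu, \emph{Drawstrings with flexibility in the Geroch conjecture}, arXiv:2309.03756.

\bibitem[KL08]{KL08} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).

\bibitem[KL17]{KL17} B. Kleiner and J. Lott, \emph{Singular Ricci flows I}, Acta Math. 219 (2017); numbering as in arXiv:1408.2271.

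\bibitem[Lai21]{La} Y. Lai, \emph{Producing 3D Ricci flows with nonnegative Ricci curvature via singular Ricci flows}, Geom. Topol. 25 (2021).

\bibitem[Li26]{Li} Y. Li, \emph{Gromov-Hausdorff convergence of time-slices of singular Ricci flows in dimension three}, arXiv:2606.13301.

\bibitem[LM23]{LM} Y. Liokumovich and D. Maximo, \emph{Waist inequality for 3-manifolds with positive scalar curvature}, Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem[Per02]{P1} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Per03]{P2} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem[Ruv26]{Ru} C. Ruviaro, \emph{Stability for the Bray-Brendle-Neves scalar sphere rigidity theorem}, arXiv:2611.17263.

\bibitem[Sor16]{So} C. Sormani, \emph{Scalar curvature and intrinsic flat convergence}, arXiv:1606.08949.

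\bibitem[SW11]{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011).

\bibitem[Swe23]{Sw} P. Sweeney Jr., \emph{Examples for scalar sphere stability}, arXiv:2301.01292.

\bibitem[Wen05]{W05} S. Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005).

\bibitem[Wen07]{W07} S. Wenger, \emph{Flat convergence for integral currents in metric spaces}, Calc. Var. Partial Differential Equations 28 (2007).

\bibitem[Yau76]{Ya} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976).

\end{thebibliography}

\end{document}
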